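# Instanton corrections to chiral differential operators over complete intersections

Claude

*Autonomous unpublished manuscript*

## Introduction

A smooth projective variety $X$ can carry an algebra $\mathcal D_X$ of chiral differential operators (cdo) only if $ch_2(X)=0$. Gorbounov, Malikov and Schechtman [GMS1] showed that among the varieties $G/P$ this leaves only $G/B$. The other basic examples are the smooth complete intersections $X\subset\mathbb P^{N-1}$ whose degrees satisfy
$$e_1^2+\dots+e_c^2=N. \tag{I1}$$
We work over $\mathbb C$.

According to Witten [W2], the vertex superalgebra $H^*(X;\mathcal D_X)$ is the perturbative chiral algebra of a sigma model. Rational curves should deform it, and he predicted that for $\mathbb P^1$ the deformed algebra is zero. Arakawa and Malikov [AM] proved this. There are physical arguments for the same conclusion for $G/B$ [TY], and whenever $X$ contains a rational curve with trivial normal bundle [Y1].

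In [Y2], §5, Yagi asks for a rigorous construction of the corrected algebra, and whether it vanishes whenever $c_1(X)>0$. Such vanishing would explain the Kähler case of the Höhn–Stolz conjecture on the Witten genus [S]. We answer both questions for complete intersections.

**Theorem A.** *Let $X\subset\mathbb P^{N-1}$ be a smooth complete intersection of dimension at least $2$ that carries a cdo $\mathcal D_X$. Let $\iota=N-\sum e_j$ be its index. The instanton deformation of §1 defines an odd derivation $d_{inst}$ of $H^*(X;\mathcal D_X)$, of square zero, degree $1-\iota$ and conformal weight $-\iota/2$. There is a class $\theta\in H^{\iota-1}(X;\mathcal D_X)$ of weight $\iota/2$ such that*
$$d_{inst}\,\theta=\mathbf 1. \tag{I2}$$
*Hence $d_{inst}$ has no cohomology, and*
$$H^*(X;\mathcal D_X)=H'\oplus\theta_{(-1)}H',\qquad H'=\ker d_{inst}. \tag{I3}$$

Apart from the quadric surface, these varieties have $\iota>2$. None of them contains a rational curve with trivial normal bundle, so they lie beyond the criterion of [Y1].

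Theorem A is a special case of a toric result. Let $Y$ be a smooth projective toric variety with invariant divisors $D_1,\dots,D_N$. Let $X\subset Y$ be a transversal intersection of divisors of classes $E_1,\dots,E_c$. In place of (I1) we assume
$$\sum_i D_i^2=\sum_jE_j^2\quad\text{in } S^2\operatorname{Pic}(Y). \tag{I4}$$
Let $R$ be the Novikov ring, with basis $Q^\alpha$ indexed by the integral classes $\alpha$ in the Mori cone of $Y$.

**Theorem B.** *There is an explicit differential graded vertex superalgebra $\mathcal V$, free over $R$, with the following properties.*

(i) *The cohomology of its fibre at $Q=0$ is the vertex algebra $H^*(X;\mathcal D_X)$, where $\mathcal D_X$ is a cdo over $X$.*

(ii) *If $X$ meets the open orbit of $Y$, then $Q^\alpha\mathbf 1$ is a coboundary for some $\alpha$. Hence every fibre at which all $Q^\alpha$ are nonzero is acyclic.*

In §5 we prove the same vanishing for the space of states, whose Euler characteristic is the Witten genus.

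The method has several sources. Degenerating a lattice algebra along a fan is Borisov's idea [Bo]; see [BK] for a version with bundles. Malikov and Schechtman [MS1] showed that, for the chiral de Rham complex, undoing the degeneration produces quantum cohomology. Frenkel and Losev [FL] explain this as a sum over instantons. We take the same prescription as the definition of the instanton deformation, as [AM] does for $\mathbb P^1$. Condition (I4) is the anomaly condition of the linear sigma model [W1].

Two points are new. First, (I4) makes the curve classes an isotropic sublattice of a suitable lattice, and reduction by this sublattice gives $\mathcal V$. Second, the vanishing follows by comparing the degree of $Q^\alpha$ with its conformal weight.

We do not settle Yagi's question, or the Höhn–Stolz conjecture, for an arbitrary Fano manifold. We also do not treat the case where (I4) holds only in $H^4(X)$.

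## §1. The deformation

*Toric data*

**1.1.** Let $v_1,\dots,v_N$ be the primitive generators of the rays of the fan of $Y$. We identify a cone with the set of indices of its rays. Put
$$\Lambda=H_2(Y;\mathbb Z)=\Big\{\alpha\in\mathbb Z^N:\ \sum\alpha_iv_i=0\Big\},\qquad \alpha_i=D_i\cdot\alpha .$$
Then $\operatorname{Pic}(Y)=\Lambda^*$. The variety $X$ is cut out by polynomials $f_j(x_1,\dots,x_N)$ in the homogeneous coordinates, of degrees $E_j$. Their differentials are independent along $X$. Condition (I4) reads
$$\sum_i\alpha_i\alpha'_i=\sum_jE_j(\alpha)E_j(\alpha')\qquad(\alpha,\alpha'\in\Lambda). \tag{1.1.1}$$
Put $\iota(\alpha)=\sum_i\alpha_i-\sum_jE_j(\alpha)$. This is the pairing of $\alpha$ with the class that restricts to $c_1(X)$. It is even, by (1.1.1).

Let $\Lambda_+\subset\Lambda$ be the monoid of classes that are nonnegative on all nef divisors. Thus $R=\mathbb C[\Lambda_+]$. Let $\mathfrak m\subset R$ be the ideal spanned by the $Q^\alpha$ with $\alpha\ne0$.

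*The lattice*

**1.2.** Let $\Gamma$ be the lattice with basis $a_i,b_i$ $(1\le i\le N)$ and $p_j$ $(1\le j\le c)$. The nonzero products of basis vectors are
$$(a_i,b_i)=(b_i,b_i)=(p_j,p_j)=1.$$
Put $\mathfrak h=\Gamma\otimes\mathbb C$. Let
$$V_\Gamma=S(\mathfrak h\otimes t^{-1}\mathbb C[t^{-1}])\otimes\mathbb C_\epsilon[\Gamma]$$
be the lattice vertex superalgebra ([K], 5.4). Its fields include
$$e^\lambda(z)=e^\lambda z^{\lambda_0}\exp\Big(\sum_{n>0}\frac{\lambda_{-n}}{n}z^n\Big)\exp\Big(-\sum_{n>0}\frac{\lambda_n}{n}z^{-n}\Big). \tag{1.2.1}$$
We choose the bimultiplicative cocycle $\epsilon$ to be trivial on the pairs $(a_i,a_l)$, $(a_i,p_j)$ and $(p_j,a_i)$.

For $\lambda=\sum(s_ia_i+k_ib_i)+\sum r_jp_j$ put $k(\lambda)=(k_i)\in\mathbb Z^N$ and
$$\deg e^\lambda=\sum k_i+\sum r_j,\qquad \operatorname{wt}e^\lambda=\tfrac12\big((\lambda,\lambda)+\deg e^\lambda\big). \tag{1.2.2}$$
An oscillator $h_{-n}$ has degree $0$ and weight $n$. The parity of a vector is its degree modulo $2$. The $n$-th product preserves the total degree and lowers the total weight by $n+1$.

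**1.3.** Put $\gamma_i=e^{a_i}$ and $\psi_j=e^{p_j}$, and define
$$d=S+\kappa,\qquad S=\sum_iS_i,\quad S_i=(e^{b_i})_{(0)},\quad \kappa=\sum_j\big(f_j(\gamma)\psi_j\big)_{(0)}. \tag{1.3.1}$$
The exponents occurring here are the $b_i$ and the vectors $p_j+\sum s_ia_i$, where $x^s$ is a monomial of $f_j$. They have norm $1$, and their mutual products are nonnegative. The corresponding fields are therefore odd and anticommute.

Hence $S$ and $\kappa$ are anticommuting derivations of square zero. They have degree $1$ and preserve the weight.

**1.4.** For $\alpha\in\Lambda$ put
$$\nu(\alpha)=\sum_i\alpha_i(b_i-a_i)-\sum_jE_j(\alpha)p_j. \tag{1.4.1}$$
We have
$$(\nu(\alpha),a_i)=\alpha_i,\qquad(\nu(\alpha),b_i)=0,\qquad(\nu(\alpha),p_j)=-E_j(\alpha).$$
Condition (1.1.1) says precisely that $\nu(\Lambda)$ is isotropic. Its orthogonal is
$$\Gamma'=\Big\{\lambda:\ \sum s_iD_i=\sum r_jE_j\Big\}.$$
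This contains $\nu(\Lambda)$ and all the exponents of (1.3.1). Note that
$$k(\nu(\alpha))=\alpha,\qquad \deg e^{\nu(\alpha)}=\iota(\alpha),\qquad \operatorname{wt}e^{\nu(\alpha)}=\iota(\alpha)/2. \tag{1.4.2}$$

Put $\mathfrak h'=\Gamma'\otimes\mathbb C$. Let $V'\subset V_\Gamma$ be the subalgebra with oscillators in $\mathfrak h'$ and exponents in $\Gamma'$. The vectors $\nu(\alpha)_{-1}\mathbf 1$ and $e^{\nu(\alpha)}$ are central in $V'$, and in particular $d$-closed.

Let $\mathcal V^{loc}$ be the quotient of $V'$ by the ideal $\sum_{\alpha,\,n>0}\nu(\alpha)_{-n}V'$. By (1.2.1), the fields $e^{\nu(\alpha)}(z)$ act on $\mathcal V^{loc}$ as constant commuting operators. We can therefore choose signs in $Q^\alpha=\pm e^{\nu(\alpha)}$ so that $\mathcal V^{loc}$ becomes a dg vertex algebra over $\mathbb C[\Lambda]$.

**1.5.** Let $k\in\mathbb Z^N$. Since the fan is complete and smooth, there is a unique decomposition
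$$k=k^\circ+\alpha(k),\qquad\alpha(k)\in\Lambda,$$
in which $k^\circ\ge0$ and the support of $k^\circ$ is a cone.

If $k\ge0$, then $\alpha(k)\in\Lambda_+$. Indeed, a nef class can be written as $\sum h_iD_i$ with all $h_i\ge0$ and with $h_i=0$ on the support of $k^\circ$. Its value on $\alpha(k)$ is then $\sum h_ik_i\geq0$.

**1.6. Definition.** Let $\mathcal V\subset\mathcal V^{loc}$ be the span of the vectors whose exponent $\lambda$ satisfies $k(\lambda)\in\mathbb Z^N_{\ge0}+\Lambda_+$.

This is a dg vertex subalgebra. By 1.5 it is free over $R$, on the span of the vectors with $k=k^\circ$. The *special fibre* $\mathcal V_0=\mathcal V/\mathfrak m\mathcal V$ is identified with that span. In $\mathcal V_0$, the products of two homogeneous vectors are zero unless the supports of their $k$'s lie in a common cone.

## §2. Bosonization

**2.1. Lemma.** *Let $C=\bigoplus_{k\ge0}C^{(k)}$ be a complex with differential $d'+d''$, where $d'$ raises $k$ by one and $d''$ preserves $k$. Suppose that $d'$ has cohomology only for $k=0$. Then $(C^{(0)}\cap\ker d',\,d'')\to C$ is a quasi-isomorphism.*

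*Proof.* On the quotient complex, $d'$ is exact. If $x$ is a cocycle there, its component with the largest $k$ is $d'$-closed, so it equals $d'y$. Subtracting $(d'+d'')y$ lowers the largest $k$. After finitely many steps we reach zero. △

**2.2.** Consider the lattice $\mathbb Za\oplus\mathbb Zb$ with $(a,a)=0$ and $(a,b)=(b,b)=1$. Let $\Pi^k$ be the part of its lattice algebra with exponents in $\mathbb Za+kb$. Put
$$\Pi^+=\bigoplus_{k\ge0}\Pi^k,\qquad S=(e^b)_{(0)},\qquad\gamma=e^a,\qquad\beta=b_{-1}e^{-a}.$$
One has $\beta(z)\gamma(w)\sim(z-w)^{-1}$, and the other two operator products are regular. So $\beta$ and $\gamma$ generate the $\beta\gamma$-system $B$, the standard cdo of the affine line. Since $a_{-1}\mathbf 1$ and $b_{-1}\mathbf 1$ can be expressed through $\beta$ and $\gamma^{\pm1}$, we have $\Pi^0=B[\gamma^{-1}]$.

The following fact is well known [FMS], [FF].

**2.3. Lemma.** *The sequence $0\to B\to\Pi^0\xrightarrow{S}\Pi^1\xrightarrow{S}\Pi^2\to\cdots$ is exact.*

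*Proof.* We have $Se^{-b}=\pm\mathbf 1$. Hence $\pm(e^{-b})_{(-1)}$ is a contracting homotopy on $\bigoplus_{k\in\mathbb Z}\Pi^k$, and it remains to find the kernel in $\Pi^0$.

Clearly $S\gamma=0$. By (1.2.1),
$$e^b(z)e^{-a}=\pm z^{-1}(1+zb_{-1}+\cdots)e^{b-a}.$$
This gives $S\gamma^{-1}\ne0$ and
$$S\beta=b_{-1}(e^b)_{(0)}e^{-a}-(e^b)_{(-1)}e^{-a}=0.$$
So $S$ induces a nonzero map of $B$-modules on $\Pi^0/B$. This module is irreducible, being induced from the irreducible module $\mathbb C[x^{\pm1}]/\mathbb C[x]$ over the Weyl algebra. The map is therefore injective. △

**2.4.** The lattice algebra $F$ of $\bigoplus\mathbb Zp_j$ is the fermionic system generated by the $\psi_j$ and $\phi_j=\pm e^{-p_j}$, with $\psi_j(z)\phi_l(w)\sim\delta_{jl}(z-w)^{-1}$. The pairs (degree, weight) of our generators are
$$\gamma:(0,0),\qquad\beta:(0,1),\qquad\phi:(-1,0),\qquad\psi:(1,1). \tag{2.4.1}$$

## §3. The special fibre

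**3.1. Theorem.** *There is a cdo $\mathcal D_X$ over $X$ and an isomorphism of vertex superalgebras*
$$H^*(\mathcal V_0,d)\cong H^*(X;\mathcal D_X)$$
*that preserves degree and weight.*

This is Theorem B (i). The proof occupies 3.2–3.5.

**3.2.** Let $\sigma$ be a maximal cone. The classes $D_l$, $l\notin\sigma$, form a basis of $\operatorname{Pic}(Y)$. Therefore
$$\Gamma'=\Gamma_\sigma\oplus\nu(\Lambda),\qquad\Gamma_\sigma=\{\lambda\in\Gamma':\ k_l=0\text{ for }l\notin\sigma\},$$
and $\mathcal V^{loc}=V_{\Gamma_\sigma}\otimes\mathbb C[\Lambda]$.

For the same reason, there are unique vectors $a_i^\sigma$ $(i\in\sigma)$ and $p_j^\sigma$ in $\Gamma'$ that differ from $a_i$ and $p_j$ by combinations of the $a_l$, $l\notin\sigma$. The vectors $a_i^\sigma,b_i$ $(i\in\sigma)$ and $p_j^\sigma$ form a basis of $\Gamma_\sigma$, with the same products as in 1.2.

The Laurent monomials $y_i=e^{a_i^\sigma}$ are the standard coordinates on the affine chart $U_\sigma\subset Y$. Moreover
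$$f_j(\gamma)\psi_j=f_j^\sigma(y)\,e^{p_j^\sigma}, \tag{3.2.1}$$
where $f_j^\sigma$ is obtained from $f_j$ by setting $x_l=1$ for $l\notin\sigma$. The $f_j^\sigma$ are the equations of $X\cap U_\sigma$.

**3.3.** For any cone $\tau$, let $\mathcal V_\tau$ be the quotient of $\mathcal V_0$ by the span of the vectors with $\operatorname{supp}k\not\subset\tau$. It is a dg vertex algebra, with differential $\sum_{i\in\tau}S_i+\kappa$. For a maximal cone $\sigma\supset\tau$, 3.2 gives
$$\mathcal V_\tau=\bigotimes_{i\in\tau}\Pi^+\otimes\bigotimes_{i\in\sigma\setminus\tau}\Pi^0\otimes F .$$

Let $A_\tau$ be the joint kernel of the $S_i$, $i\in\tau$, on the part with $k=0$. Its definition does not involve $\sigma$. By 2.3 and the Künneth formula,
$$A_\tau=\bigotimes_{i\in\tau}B\otimes\bigotimes_{i\in\sigma\setminus\tau}B[\gamma^{-1}]\otimes F, \tag{3.3.1}$$
and $\sum_{i\in\tau}S_i$ has no other cohomology. By 2.1, the inclusion
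$$(A_\tau,\kappa)\longrightarrow\mathcal V_\tau \tag{3.3.2}$$
is a quasi-isomorphism. These maps are compatible with passing to a face of $\tau$.

The algebra $A_\sigma$ is a $\beta\gamma$-$bc$ system. It localizes to a sheaf of vertex superalgebras on $U_\sigma$ ([MSV], §3). By (3.3.1), the sections of this sheaf over $U_\tau$ form $A_\tau$.

Thus the two sheaves obtained on $U_\sigma\cap U_{\sigma'}$ are both the localization of the single algebra $A_{\sigma\cap\sigma'}$ along its ring of functions. They glue to a sheaf of dg vertex algebras $(\mathcal A,\kappa)$ on $Y$.

Each weight component of $\mathcal A$ is a bounded complex. Its terms have finite filtrations with coherent quotients, so they have no higher cohomology on affine open sets.

**3.4. Lemma.** *The cohomology sheaves of $(\mathcal A,\kappa)$ vanish outside degree $0$. The sheaf $\mathcal D_X:=\mathcal H^0(\mathcal A,\kappa)$ is a cdo over $X$.*

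Resolutions of this kind appear in [Bo] and [MS2].

*Proof.* We work on $U_\sigma$ and omit the superscript $\sigma$. Where some $f_j$ is invertible, we have $\mathbf 1=\kappa(f_j^{-1}\phi_j)$. So the cohomology is supported on $X$.

Filter $\mathcal A$ by the number of factors $\partial^n\beta$ and $\partial^n\psi$. This filtration is finite in each weight and is preserved by $\kappa$. The associated graded algebra is the free supercommutative $\mathcal O_Y$-algebra on the symbols
$$\partial^{n+1}y_i,\quad\partial^n\beta_i,\quad\partial^n\phi_j,\quad\partial^n\psi_j\qquad(n\ge0).$$
Here the symbol of $\beta_i$ is the vector field $\partial/\partial y_i$. By (3.2.1), $\kappa$ induces the derivation that commutes with $\partial$, kills the functions and the $\psi_j$, and satisfies
$$\phi_j\mapsto f_j,\qquad \xi\mapsto-\sum_j\xi(f_j)\psi_j\quad(\xi\text{ a vector field}).$$

Near a point of $X$ choose étale coordinates $z_1,z_2,\dots$ with $z_j=f_j$ for $j\le c$. Let $\xi_i$ be the dual vector fields. In these generators the differential is
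$$\partial^n\phi_j\mapsto\partial^nz_j,\qquad\partial^n\xi_j\mapsto-\partial^n\psi_j\qquad(j\le c),$$
and it kills all the other generators. This is a product of Koszul complexes. Its cohomology lies in degree $0$ and equals
$$\mathcal O_X[\partial^{n+1}z_i,\ \partial^n\xi_i:\ i>c,\ n\ge0]. \tag{3.4.1}$$

The first assertion follows, and (3.4.1) is $\operatorname{gr}\mathcal D_X$. In particular the weight $0$ part of $\mathcal D_X$ is $\mathcal O_X$. The weight $1$ part is an extension of $\Theta_X$ by $\Omega^1_X$, with the usual bracket and action on functions.

By the Poincaré–Birkhoff–Witt theorem of [GMS2], §9, the envelope of this vertex algebroid also has associated graded algebra (3.4.1). So the envelope maps isomorphically onto $\mathcal D_X$, which is the definition of a cdo. △

**3.5.** Order the maximal cones, and form the Čech complexes of the systems $\mathcal V_\tau$ and $A_\tau$ over their intersections. We get maps
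$$\mathcal V_0\longrightarrow\check C(\mathcal V_\bullet)\longleftarrow\check C(A_\bullet).$$

The second map is a quasi-isomorphism by (3.3.2). For the first, fix $k=k^\circ$. The corresponding summand of $\mathcal V_0$ occurs in $\mathcal V_{\sigma_0\cap\dots\cap\sigma_p}$ exactly when every $\sigma_i$ contains $\operatorname{supp}k$. Its Čech complex is thus the cochain complex of a nonempty simplex. The Čech complexes have finite length, so the first map is a quasi-isomorphism too.

Both maps respect all the $n$-th products, defined on Čech complexes by the cup product. By 3.3 and 3.4, the complex $\check C(A_\bullet)$ computes $H^*(X;\mathcal D_X)$. This proves 3.1. △

## §4. The vacuum is a coboundary

**4.1. Theorem.** *Let $\alpha\in\Lambda$ satisfy $\alpha_i\ge0$ for all $i$ and $\iota(\alpha)>0$. Then*
$$Q^\alpha\mathbf 1=d\theta_\alpha$$
*for some $\theta_\alpha\in\mathcal V$ of degree $\iota(\alpha)-1$ and weight $\iota(\alpha)/2$.*

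Let $W\subset V_\Gamma$ and $W'\subset V'$ be the dg subalgebras defined by $k\ge0$. The projection $V'\to\mathcal V^{loc}$ maps $W'$ into $\mathcal V$. We write $H^p(\cdot)_w$ for the cohomology of degree $p$ and weight $w$.

**4.2. Lemma.** *We have $H^p(W',d)_w=0$ for $p>w$.*

*Proof.* Let $W^{inv}\subset W$ be the part with exponents in $\Gamma'$, with oscillators still running through all of $\mathfrak h$. Choose a basis $\nu^1,\nu^2,\dots$ of $\nu(\Lambda)$. The operators $\nu^l_n$ commute with one another, and with $S$ and $\kappa$, by 1.4.

Introduce odd variables $c_{l,n}$ for $n\ge1$, of degree $1$ and weight $n$. Consider the complex
$$C=W^{inv}\otimes\textstyle\bigwedge[c_{l,n}],\qquad d_C=S+\kappa+\delta,\qquad\delta=\sum_{l,n}c_{l,n}\nu^l_n .$$
The sum defining $\delta$ is finite on each vector. The differential $d_C$ has degree $1$ and preserves the weight. We compute its cohomology in two ways.

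(a) The form on $\mathfrak h$ is nondegenerate, so there are vectors $u^l$ with $(\nu^l,u^{l'})=\delta_{ll'}$. They span a complement to $\mathfrak h'$. Hence
$$W^{inv}=W'\otimes\mathbb C[u^l_{-n}]$$
as a vector space, and $\nu^l_n$ acts as $n\,\partial/\partial u^l_{-n}$. So $\delta$ is, up to rescaling the $c_{l,n}$, the de Rham differential of a polynomial ring. Its cohomology is $W'$. We apply 2.1, with the grading by the number of $c$'s, and find that $W'\to C$ is a quasi-isomorphism.

(b) We have $W=(\Pi^+)^{\otimes N}\otimes F$. By 2.3, its $S$-cohomology is $B^{\otimes N}\otimes F$, placed at $k=0$. The complex $W^{inv}$ is a direct summand of $W$, and $\kappa+\delta$ preserves $\sum k_i$. We apply 2.1, with the grading by $\sum k_i$, and find that $C$ is quasi-isomorphic to a subcomplex contained in
$$B^{\otimes N}\otimes F\otimes\textstyle\bigwedge[c_{l,n}].$$
This space is spanned by monomials in the $c_{l,n}$ and in the derivatives of $\gamma,\beta,\phi,\psi$. By (2.4.1), each of these factors has degree at most its weight. So the space is zero in degree $p$ and weight $w$ whenever $p>w$. △

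**4.3.** *Proof of* 4.1. Since $\alpha\ge0$, the cocycle $e^{\nu(\alpha)}$ lies in $W'$. By (1.4.2), it has degree $\iota(\alpha)$ and weight $\iota(\alpha)/2$. As $\iota(\alpha)>0$, Lemma 4.2 shows that it is a coboundary in $W'$. We take for $\theta_\alpha$ the image in $\mathcal V$ of a homogeneous primitive, with the appropriate sign. △

It remains to find a class to which 4.1 applies.

**4.4. Lemma.** *If $X$ meets the open orbit of $Y$, there is $\alpha\in\Lambda$ with all $\alpha_i\ge0$ and $\iota(\alpha)>0$.*

*Proof.* We use the following result of Batyrev ([Ba], Proposition 3.2). The fan of a smooth projective toric variety has a nonempty set of indices $I$ such that $\sum_{i\in I}v_i=0$ and every proper subset of $I$ is a cone.

Let $\alpha$ be the indicator vector of $I$. Then $e_j=E_j(\alpha)\ge0$ is the degree of $f_j$ in the variables $x_I=(x_i)_{i\in I}$. By (1.1.1) we have $|I|=\sum e_j^2$, so
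$$\iota(\alpha)=\sum_je_j(e_j-1)\ge0 .$$

Suppose that $\iota(\alpha)=0$. Then $e_j=1$ for $j$ in a set $J$ with $|J|=|I|$, and the other $f_j$ do not involve $x_I$. Write
$$f_j=\sum_{i\in I}m_{ji}(y)x_i\qquad(j\in J),$$
where $y$ stands for the remaining variables. Letting $\alpha'$ vary in (1.1.1) gives $\sum_{i\in I}D_i=\sum_{j\in J}E_j$. Hence $\det(m_{ji})$ has degree zero and is constant.

Let $(y_0,x_0)$ represent a point of $X$ in the open orbit. Since $m(y_0)x_0=0$, the determinant vanishes identically. Therefore
$$Z=\{(y,x):\ m(y)x=0\}\subset(\mathbb C^*)^{N-|I|}\times\mathbb P^{|I|-1}$$
maps onto the first factor. By properness, one irreducible component of $Z$ already does. That component has codimension less than $|I|$, and it contains a point $(y_0,x_1)$.

The coordinates vanishing at $(y_0,x_1)$ form a proper subset of $I$, so this point defines a point of $Y$. It lies on $X$, because all the $f_j$ vanish there. But the $|I|$ equations $f_j$, $j\in J$, cannot have independent differentials on a component of codimension less than $|I|$. This contradicts transversality. △

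**4.5.** For $\alpha$ as in 4.4, the supercommutator $[d,(\theta_\alpha)_{(-1)}]$ is multiplication by $Q^\alpha$. So every specialization of $\mathcal V$ with $Q^\alpha\ne0$ is contractible. This completes the proof of Theorem B.

## §5. Applications

*The case of projective space*

**5.1.** Let $X\subset\mathbb P^{N-1}$ be as in Theorem A, and let $h$ be the hyperplane class. We have $2ch_2(X)=(N-\sum e_j^2)h^2$ and $h^2\ne0$. The existence of a cdo therefore forces (I1), by [GMS2], Theorem 7.5. It follows that
$$\dim X+1=\sum(e_j^2-1),\qquad\iota=\sum e_j(e_j-1)>0 .$$
The first equality shows that $\dim X\ne3$. Hence $H^3(X;\mathbb C)=0$ by the Lefschetz theorem.

The isomorphism classes of cdo form a torsor under $H^1(X;\Omega^2_X\to\Omega_X^{3,cl})$, by [GMS2], §7. By [GMS1], 4.1.1 and Hodge theory, this group is $F^2H^3(X;\mathbb C)=0$. So the given cdo is isomorphic to the one of 3.4.

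**5.2.** *Proof of Theorem* A. Here $R=\mathbb C[Q]$, where $Q$ has degree $\iota$ and weight $\iota/2$. If $x\in\mathcal V$ lifts a cocycle of $\mathcal V_0$, then $dx=Qx'$ for a unique $x'$. Put
$$d_{inst}[x]=[x'].$$
This is the Bockstein operator of the sequence
$$0\to\mathcal V\xrightarrow{Q}\mathcal V\to\mathcal V_0\to0. \tag{5.2.1}$$
Its square is zero because $dx'=0$. It is a derivation because $d$ is one and all the products are $R$-linear. By 3.1 it acts on $H^*(X;\mathcal D_X)$.

Apply 4.1 to the class of a line. The vector $\theta_\alpha$ is a cocycle modulo $Q$, and its class $\theta$ satisfies (I2). Consequently
$$x=d_{inst}(\theta_{(-1)}x)+\theta_{(-1)}d_{inst}x$$
for every class $x$. This proves acyclicity and (I3). △

The proof also gives information about the undeformed cohomology.

**5.3. Corollary.** *If $p>w$, then $H^p(X;\mathcal D_X)_w=0$ unless $w\ge\iota/2$ and $p\le w+\iota/2-1$. If $\iota>2$, then $H^{\iota-1}(X;\mathcal D_X)_{\iota/2}=\mathbb C\theta$.*

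*Proof.* In this case $\mathcal V$ is the quotient of $W'$ by the regular sequence $\nu_{-1},\nu_{-2},\dots$, where $\nu$ generates $\nu(\Lambda)$. By the long exact sequence, dividing by one more term preserves the vanishing in 4.2. Passing to the direct limit, we get $H^p(\mathcal V)_w=0$ for $p>w$.

Since $Q$ kills $H^*(\mathcal V)$, the sequence (5.2.1) gives
$$0\to H^p(\mathcal V)_w\to H^p(X;\mathcal D_X)_w\to H^{p+1-\iota}(\mathcal V)_{w-\iota/2}\to0 .$$
In particular $H^*(\mathcal V)$ has no negative weights, and $H^0(\mathcal V)_0=\mathbb C$. Both assertions follow. △

*States and the Witten genus*

**5.4.** We return to the setting of Theorem B (ii). The class $\ell=-\iota/2\in\operatorname{Pic}(Y)$ restricts to a square root $K_X^{1/2}$ of the canonical bundle.

Consider the $V'$-submodule of $V_\Gamma$ with oscillators in $\mathfrak h'$ and with exponents $\lambda$ such that $(\lambda,\nu(\alpha))=\ell(\alpha)$ for all $\alpha$. Divide it by the images of the $\nu(\alpha)_{-n}$, $n>0$. Let $\mathcal M$ be the part of the quotient with $k\in\mathbb Z^N_{\ge0}+\Lambda_+$.

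This is a complex of free $R$-modules, on which $Q^\alpha$ acts by the shift $\pm e^{\nu(\alpha)}$. By (1.2.2), the shift changes the weight by $\ell(\alpha)+\iota(\alpha)/2=0$. Thus $\mathcal M$ is a direct sum of complexes of $R$-modules $\mathcal M_w$, one for each weight.

**5.5. Theorem.** (i) *The special fibre of $\mathcal M_w$ computes the cohomology of a sheaf $\mathcal S_w$ on $X$. This sheaf has a finite filtration whose graded bundle is the coefficient of $q^w$ in*
$$K_X^{1/2}\otimes\bigotimes_{n\ge1}S_{q^n}(\Theta_X\oplus\Omega^1_X). \tag{5.5.1}$$

(ii) *For $\alpha$ as in* 4.4, *multiplication by $Q^\alpha$ on $\mathcal M_w$ is homotopic to zero.*

*Proof.* (i) For a maximal cone $\sigma$, write $\ell=\sum_{l\notin\sigma}\ell_lD_l$ and put $\lambda_\sigma=\sum\ell_la_l$. This vector is orthogonal to $\Gamma_\sigma$, and $e^{\lambda_\sigma}$ is the monomial generating $\mathcal O(\ell)$ over $U_\sigma$.

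For $\tau\subset\sigma$, the quotient $\mathcal M_\tau$ defined as in 3.3 is therefore $\mathcal V_\tau\cdot e^{\lambda_\sigma}$, a copy of $\mathcal V_\tau$. The arguments of 3.3–3.5 apply to it. They produce a sheaf $\mathcal S=\bigoplus\mathcal S_w$ that is isomorphic to $\mathcal D_X$ on each chart.

On an overlap, the generators $e^{\lambda_\sigma}$ differ by a transition function of $\mathcal O(\ell)$. The lifts to $V'$ of an element of $A_{\sigma\cap\sigma'}$ through $V_{\Gamma_\sigma}$ and through $V_{\Gamma_{\sigma'}}$ differ by terms containing a current $\nu(\alpha)$ or its derivatives.

Such a current has order one for the filtration of 3.4, while on $\mathcal M$ it acts as the scalar $\ell(\alpha)/z$. These terms therefore disappear in the associated graded sheaf, and $\operatorname{gr}\mathcal S=K_X^{1/2}\otimes\operatorname{gr}\mathcal D_X$. Filtering the jet algebra (3.4.1) further by the numbers of its generators gives (5.5.1).

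(ii) By 4.3, $\theta_\alpha$ comes from $W'$, so its field acts $R$-linearly on $\mathcal M$. By (1.2.1),
$$[d,\theta_\alpha(z)]=z^{-\iota(\alpha)/2}Q^\alpha .$$
The coefficient of $z^{-\iota(\alpha)/2}$ in $\theta_\alpha(z)$ preserves the weight and is the required homotopy. △

**5.6.** For $Y=\mathbb P^{N-1}$, the argument of 5.2 now gives an *exact* differential of degree $1-\iota$ on each finite-dimensional space $H^*(X;\mathcal S_w)$. So the instanton differential cancels all the perturbative states in pairs, as proposed in [Y2].

For any $Y$, Theorem 5.5 implies that the Witten genus of $X$ is zero. To see this, choose an ample class $\omega$ and specialize $Q^\alpha=s^{\omega\cdot\alpha}$. Let $H$ be the cohomology of the resulting $\mathbb Z/2$-graded complex $\mathcal M_w\otimes_R\mathbb C[s]$.

By 5.5 (ii), a power of $s$ kills $H$. By 5.5 (i), $H/sH$ embeds in the finite-dimensional space $H^*(X;\mathcal S_w)$. Hence $H$ is finite-dimensional, and the long exact sequence for multiplication by $s$ gives $\chi(X;\mathcal S_w)=0$. By (5.5.1) and Riemann–Roch,
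$$\int_X\hat A(X)\;ch\bigotimes_{n\ge1}S_{q^n}(\Theta_X\oplus\Omega_X^1)=0 .$$

This numerical consequence is not new. It follows from the residue argument of Landweber and Stong ([HBJ], §6.3), which has been extended to products of projective spaces [CH] and to toric varieties. Theorem 5.5 supplies the differential that accounts for it.
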